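\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimH}{dim_H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title[The threshold for singular projections]
{The sharp threshold for singular projections of measures invariant under
the geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact negatively curved surface and let $\psi$ be a
nondecreasing function with $\psi(r)\le D\psi(r^2)$. We show that the geodesic
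flow has an ergodic measure with $m(B(v,r))\le Cr^2\psi(r)$ and with singular
projection to $S$ if and only if $\int_0\psi(r)\,dr/r=\infty$. We also show
that some ergodic measures of dimension exactly 2 have absolutely continuous
projections, and that none of these is the equilibrium state of a H\"older
potential.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $S$ is a compact smooth surface of negative, not necessarily
constant, curvature, $\varphi=(\varphi_t)$ is the geodesic flow on $T^1S$, and
$\Pi:T^1S\to S$ is the base point map. Hovila, E.~and M.~J\"arvenp\"a\"a and
Ledrappier \cite{HJJL1} found on each such surface an ergodic measure whose
image under $\Pi$ has dimension 2 and is singular with respect to area. We
determine how thinly a measure with this property can be spread.

A \emph{gauge} is a nondecreasing function $\psi:(0,\frac12]\to(0,\infty)$
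such that $\psi(r)\le D\psi(r^2)$ for some constant $D$. We consider measures
$m$ for which there is a constant $C$ with
\begin{equation}\label{frostman}
m(B(v,r))\le Cr^2\psi(r)\quad\text{for all }v\in T^1S,\ 0<r\le\tfrac12.
\end{equation}

\begin{theorem}\label{main}
For every gauge $\psi$ there is an ergodic $\varphi$-invariant probability
measure $m$ which satisfies \eqref{frostman} and has
$\dimH m=\dimH\Pi_*m=2$. Moreover:
\begin{itemize}
\item[(a)] If $\int_0^{1/2}\psi(r)\,dr/r=\infty$, then $m$ can be chosen so
that $\Pi_*m$ is singular with respect to area.
\item[(b)] If $\int_0^{1/2}\psi(r)\,dr/r<\infty$, then the projection of every
$\varphi$-invariant probability measure satisfying \eqref{frostman} has a
density in $L^2(S)$.
\end{itemize}
\end{theorem}

Here $\dimH m$ is the infimum of the Hausdorff dimensions of the Borel sets of
positive measure. Thus the bound $r^2/\log(1/r)$ is compatible with a singular
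projection, and the bound $r^2/\log^{1+\e}(1/r)$ is not. The second example
shows that an ergodic measure of dimension exactly 2 may have an absolutely
continuous projection. This does not happen for equilibrium states:

\begin{theorem}\label{gibbs}
Let $m$ be the equilibrium state of a H\"older continuous function on $T^1S$.
Then $\Pi_*m$ is absolutely continuous if $\dimH m>2$ and singular if
$\dimH m\le2$.
\end{theorem}

Some regularity of $\psi$ is needed in Theorem~\ref{main}. A monotone $\psi$
with divergent integral may satisfy $\psi(r)\le\sqrt r$ along a sequence of
radii tending to zero. Since ergodic measures are exact dimensional,
\eqref{frostman} then forces their dimension above 2. We do not treat such
functions.

Ledrappier and Lindenstrauss \cite{LL} proved that $\Pi$ preserves the
dimension of an invariant measure when it is at most 2, and that the
projection is absolutely continuous when it is larger (see \cite{Li} for
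invariant sets in higher dimensions). Two reasons for singularity at
dimension 2 were known. The measure of \cite{HJJL1} is carried by a set of
zero $\mathcal H^2$-measure. The measures of \cite{HJJL2}, which live on
certain hyperbolic pairs of pants, are carried by purely unrectifiable sets of
finite $\mathcal H^2$-measure. Neither reason applies when $\psi(r)\to0$, since
\eqref{frostman} then makes every set of $\sigma$-finite
$\mathcal H^2$-measure null. The interest in dimension 2 comes from quantum
unique ergodicity, where it corresponds to the entropy bounds of
\cite{AN,R}. In that direction, Han \cite{Ha} has recently shown that the
Liouville measure is the only invariant measure which projects to the
normalized area.

For orthogonal projections of arbitrary planar sets, the analogous integral
test is due to Peres and Solomyak \cite{PS}; see \cite{CSS,CDD} for sharp
quantitative results. These constructions use new random choices at ever
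smaller scales. An invariant measure has to repeat the same local patterns at
all scales, and this is the main difficulty in part (a).

Theorem~\ref{main}(b) and Theorem~\ref{gibbs} have short proofs, given in
Section~\ref{easy}. In Section~\ref{construction} we build $m$ on a horseshoe
by concatenating random code words whose lengths follow a Toeplitz pattern.
The codes make the dimension critical, and the unknown phase of the pattern
supplies the factor $\psi$. In Section~\ref{overlap} we show that one layer of
long code words makes the overlaps created in two consecutive ranges of scales
add up. In Section~\ref{singular} we iterate this with longer and longer words.
The losses are summable, and singularity follows.

The letters $C$ and $c$ denote positive constants which may change from line to
line, and $\asymp$ means equality up to such constants. We write $|\mu|$ for
the mass of a measure and $|w|$ for the length of a word.

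\section{Absolute continuity and equilibrium states}\label{easy}

We use the local description of $\Pi$ from \cite{LL}. Let
$\iota:[0,1]^2\to T^1S$ be a $C^{1+\alpha}$ embedding transverse to the flow.
Every $(z_0,t_0)\in[0,1]^2\times\R$ has a neighbourhood on which, in suitable
smooth coordinates $(\xi,x)$ on $S$, the geodesics
$t\mapsto\Pi\varphi_t\iota(z)$ are graphs $x=\pi_\xi(z)$. Here $\xi$ ranges
over an interval $I$, the point $z$ ranges over a neighbourhood $U$ of $z_0$,
and $\pi_\xi$ is $C^{1+\alpha}$. If $\mu$ is a finite measure on the square,
the corresponding part of $\mu\times dt$ projects to a measure comparable with
\begin{equation}\label{slices}
\int_I\delta_\xi\times(\pi_\xi)_*(\mu|_U)\,d\xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
This is the energy argument of \cite{LL} at its endpoint. In a flow box we have
$m=\mu\times dt$ with $\mu(B(z,r))\le Cr\psi(Cr)$ for small $r$. Hence
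$\iint|z-z'|^{-1}d\mu\,d\mu<\infty$. For $z\ne z'$ put
$\Delta(\xi)=\pi_\xi(z)-\pi_\xi(z')$. The graphs solve a smooth second order
equation, so $|\Delta|+|\Delta'|\asymp|z-z'|$ and $|\Delta''|\le C|z-z'|$.
Therefore $\{\xi:|\Delta(\xi)|\le r\}$ has length at most $Cr/|z-z'|$, and
\[
\int_I\bigl\|(\pi_\xi)_*(\mu|_U)*r^{-1}1_{[0,r]}\bigr\|_2^2\,d\xi
\le C\iint\frac{d\mu(z)\,d\mu(z')}{|z-z'|}
\]
for all $r>0$. By weak compactness, \eqref{slices} has an $L^2$ density.
Finitely many flow boxes cover $T^1S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gibbs}]
The measure is exact dimensional with $\dimH m=1+2h_m/\chi_m$, where $h_m$ is
the entropy and $\chi_m$ the positive exponent \cite{PeS}. In view of
\cite{LL}, only the case $\dimH m=2$ needs an argument. Let $F$ be the
potential, normalized to have zero pressure. Let $u>0$ be the curvature of the
unstable horocycles, a H\"older function whose orbit integrals give the
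logarithm of the unstable expansion up to a bounded error. Then
$\int(F+u/2)\,dm=-h_m+\chi_m/2=0$.

Given $v$ and $T>0$, choose $a,b>0$ with
$\int_{-a}^0u(\varphi_tv)\,dt=\int_0^bu(\varphi_tv)\,dt=T$. Consider the
vectors whose orbits stay within a fixed small distance of that of $v$ during
$[-a,b]$. By the Gibbs property \cite{BR} they have measure at least
$c\exp\int_{-a}^bF(\varphi_tv)\,dt$. They lie within distance $Ce^{-T}$ of an
orbit segment of bounded length through $v$. Invariance gives
\begin{equation}\label{gibbsball}
e^{2T}m(B(v,Ce^{-T}))\ge c\exp\int_{-a}^b(F+u/2)(\varphi_tv)\,dt.
\end{equation}
The last integral is that of $F/u+1/2$ over $[-T,T]$ along the flow run at
speed $1/u$. This flow is coded by a special flow with H\"older roof over a
subshift of finite type. It preserves a Gibbs measure equivalent to $m$, for
which the integrand has mean zero. By the central limit theorem \cite{Ra,DP},
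the integral divided by $\sqrt T$ converges in law to a centred Gaussian. The
limit is nondegenerate unless $F+u/2$ integrates to zero over all closed
geodesics. In that case it would have mean zero for the Liouville measure $m_0$,
and the variational principle would give
$0\ge h_{m_0}+\int F\,dm_0=\chi_{m_0}/2$, which is false.

So the right side of \eqref{gibbsball} is unbounded in $T$ on a set of positive
measure. This set is invariant and hence has full measure. Thus $m$ has
infinite upper 2-density almost everywhere and is carried by an
$\mathcal H^2$-null set. Since $\Pi$ is Lipschitz, $\Pi_*m$ is singular.
\end{proof}

\section{Invariant measures with a prescribed gauge}\label{construction}

We begin with a horseshoe whose unstable dimension exceeds $1/2$.

\begin{proposition}\label{horseshoe}
There are $\alpha>0$, a finite alphabet $\cB=\cA\cup\{\star\}$ with
$\star\notin\cA$, a $C^{1+\alpha}$ transversal $\iota:[0,1]^2\to T^1S$, and
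$C^{1+\alpha}$ maps $f_a,g_a:[0,1]\to[0,1]$, $a\in\cB$, with the following
properties. We have $0<|f_a'|,|g_a'|\le\frac12$. The $f_a$ have disjoint
images, and so do the $g_a$. Each map $(f_a(x),y)\mapsto(x,g_a(y))$ is a return
map of the flow to the transversal. Finally,
$\sum_{a\in\cA}\inf|f_a'|^{1/2}>1$.
\end{proposition}

\begin{proof}
The weak stable and unstable foliations are $C^{1+\alpha}$ \cite{HK}.
Parametrize a small piece of a smooth transversal so that they become vertical
and horizontal. Take $\e>0$ such that no orbit returns to this square within
time $3\e$. By mixing, for large $T$ the points of the middle third of the
square which return to it at some time in $[T,T+\e]$ have area at least $c$,
independently of $T$. By hyperbolicity, each such return extends to a map of a
full vertical strip onto a full horizontal strip. This map preserves both
foliations, so it has the stated form. If the square is small, all return times
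stay in $[T-\e,T+2\e]$. Distinct branches then have disjoint domains and
disjoint images.

The return maps preserve a continuous positive area form. Hence
$|f_a'(x)|\asymp|g_a'(y)|$ for all $x,y$, uniformly in $T$, and both are
comparable with the width of the strip. The widths have sum at least $c$ and
tend to zero uniformly as $T\to\infty$. So $\sum_a\inf|f_a'|^{1/2}>2$ for large
$T$. Call one of the branches $\star$.
\end{proof}

For a word $w=a_1\cdots a_k$ put $f_w=f_{a_1}\circ\dots\circ f_{a_k}$,
$g_w=g_{a_k}\circ\dots\circ g_{a_1}$ and $\rho(w)=\sup|f_w'|$. Preservation of
area gives $|f_w'(x)|\asymp|g_w'(y)|\asymp\rho(w)$. Also
\[
c\rho(v)\rho(w)\le\rho(vw)\le\rho(v)\rho(w),\qquad
e^{-C|w|}\le\rho(w)\le2^{-|w|}.
\]
For $\om\in\cB^\Z$ define
\[
z(\om)=\lim_{k\to\infty}\bigl(f_{\om_0\cdots\om_k}(0),
g_{\om_{-k}\cdots\om_{-1}}(0)\bigr).
\]
Then $\iota z(\sigma\om)=\varphi_{\tau(\om)}\iota z(\om)$, where $\sigma$ is
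the shift and $\tau$ is a positive continuous function.

\begin{lemma}\label{weights}
There are $P>0$, $\theta\in(0,1)$ and a function $W$ on words over $\cB$, with
$W(\emptyset)=1$ and $W(w)\asymp\rho(w)^{1/2}$, such that
\begin{align}
e^{-P\ell}\sum_{u\in\cA^\ell}W(vuw)&=(1+O(\theta^\ell))W(v)W(w),\label{W1}\\
W(vuw)W(u)&=(1+O(\theta^{|u|}))W(vu)W(uw),\label{W2}\\
\sum_{u\in\cA^\ell}W(u)^2&\le C\theta^\ell.\label{W3}
\end{align}
\end{lemma}

\begin{proof}
Put $\cL_wh=|f_w'|^{1/2}\,h\circ f_w$ and $\cL=\sum_{a\in\cA}\cL_a$. The
Ruelle--Perron--Frobenius theorem \cite{B} gives a number $P$, a positive
H\"older function $h_0$ and a probability measure $\nu_0$ with $\nu_0(h_0)=1$
and
\[
e^{-P\ell}\cL^\ell h=\nu_0(h)h_0+O(\theta^\ell\|h\|_\alpha).
\]
Proposition~\ref{horseshoe} gives $P>0$. Set $W(w)=\nu_0(\cL_wh_0)$. The
functions $\log\cL_vh_0$ have uniformly bounded H\"older constants, so we may
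take $h=\cL_vh_0$ and apply $\nu_0\circ\cL_w$. This gives \eqref{W1}. For the
same reason, $W(vuw)/W(uw)$ equals $(\cL_vh_0/h_0)(f_u(0))$ up to a factor
$1+O(2^{-\alpha|u|})$, for every $w$. This gives \eqref{W2}, after increasing
$\theta$. Finally, the total length of the intervals $f_u[0,1]$,
$u\in\cA^\ell$, decays exponentially, because the image of $f_\star$ is omitted
at each step.
\end{proof}

Next we fix the lengths of the code words. Put $\Psi(t)=\psi(2^{-t})$ for
$t\ge1$. Let $N_{-1}=1$, and for $j\ge0$ let $N_j$ be the least power of 2 with
\[
N_j\ge\max\{2^{j+1},1/\Psi(2^j)\}.
\]
Since $\Psi(t)\le D\Psi(2t)$, there is an integer $K$ with
$1\le N_j/N_{j-1}\le K$ for all $j\ge0$. By the condensation test,
\begin{equation}\label{diverge}
\int_0^{1/2}\psi(r)\frac{dr}r=\infty\quad\Longrightarrow\quad
\sum_j\frac{2^j}{N_j}=\infty.
\end{equation}

The \emph{level} of a nonzero 2-adic integer $x$ is the largest $j$ such that
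$2^j$ divides $x$. Its \emph{class} $[x]$ consists of $j$ and the residue
$\bar x\in[0,N_j)$ of $x$ modulo $N_j$. Its \emph{length} is
\[
\ell(x)=\ell_j+\lfloor\bar x/N_{j-1}\rfloor,\qquad\ell_j=K(j+j_0)^2,
\]
where $j_0$ is a large constant. Let $\Omega$ be the set of 2-adic integers
outside $\Z$, with the Haar probability measure $dy$. For $y\in\Omega$,
\emph{slot} $i\in\Z$ has the level, class and length of $y+i$. We need two
observations.
\begin{itemize}
\item[(S1)] If a slot of highest level is removed from $k$ consecutive slots,
at most $2k2^{-i}$ of the remaining ones have level $i$. So their total length
is $O(k)$.
\item[(S2)] The lengths of slots $i,\dots,i+2^{j+1}-1$, with $i$ given,
determine $y$ modulo $N_j$.
\end{itemize}
For (S2), note that each level $k\le j$ occurs among these slots. The length of
such a slot reveals $k$ and the binary digits needed to pass from a residue
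modulo $N_{k-1}$ to one modulo $N_k$.

Let $U([x],u)$, $u\in\cA^{\ell(x)}$, be independent random variables, uniform
on $[0,1]$. For $0\le\kappa\le\kappa_*:=2+W(\star)^{-2}$ put
\[
\cC_\kappa(x)=\{u\in\cA^{\ell(x)}:U([x],u)\le\kappa e^{-P\ell(x)}\},
\qquad\e_j=\theta^{\ell_j/16}.
\]

\begin{lemma}\label{codes}
If $j_0$ is large, the event $\cG$ that the following hold for all $x$ has
positive probability. Here $j$ is the level of $x$, and the constants do not
depend on $j_0$.
\begin{itemize}
\item[(C1)] $\sum_{u\in\cC_\kappa(x)}W(vuw)=(\kappa+O(\e_{j+1}))W(v)W(w)$ for
all words $v,w$ and all $\kappa\le\kappa_*$.
\item[(C2)] For every word $v$, the words $u\in\cC_{\kappa_*}(x)$ which contain
$v$ at a given position satisfy $\sum W(u)\le CW(v)$.
\end{itemize}
The probability that {\rm(C1)} fails at some level at least $j$ is at most
$\exp(-1/\e_j)$.
\end{lemma}

\begin{proof}
Fix a class of level $j$ and length $\ell$. The sum in (C1), divided by
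$W(v)W(w)$, has independent terms bounded by $CW(u)$ and has mean
$\kappa+O(\theta^\ell)$. By \eqref{W3} and Hoeffding's inequality, it deviates
from its mean by more than $\theta^{\ell/4}\le\e_{j+1}$ with probability at
most $2\exp(-c\theta^{-\ell/2})$. Only $e^{C\ell}$ triples $(\kappa,v,w)$
matter. Indeed, by monotonicity we may take $\kappa$ from a grid of mesh
$\theta^\ell$, and by \eqref{W2} we may keep only the last $\ell$ letters of
$v$ and the first $\ell$ letters of $w$. There are at most $N_j\le e^{\ell_j}$
classes of level $j$, and the last claim follows by summation.

The sum in (C2), divided by $W(v)$, has independent terms bounded by
$b=C2^{-(\ell-|v|)/2}$ and has mean at most $Ce^{-P|v|}$. By Chernoff's bound,
it exceeds a large constant $C'$ with probability at most
\[
\exp(-(1+P|v|)C'/b)\le e^{-cC'\ell}.
\]
For large $C'$ and $j_0$, the sum of these bounds over all words, positions
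and classes is small.
\end{proof}

We work on $\cG$ and define the \emph{codes} $\cC(x)=\cC_{\kappa(x)}(x)$ by
induction on the level. If $2^j$ divides $x$, put
\[
Z_j(x)=\sum W({\star}u_1{\star}u_2\cdots{\star}u_{2^j-1}{\star}),
\qquad u_i\in\cC(x+i).
\]
This involves only levels below $j$ and depends only on $x$ modulo $N_{j-1}$.
For $x$ of level $j$ set
\[
\kappa(x)=\bigl(Z_j(x-2^j)Z_j(x)\bigr)^{-1},
\]
which depends only on $[x]$. Then (C1) gives $Z_{j+1}(x-2^j)=1+O(\e_{j+1})$.
In particular $\kappa(x)\le\kappa_*$ at each stage if $j_0$ is large, and we
now fix $j_0$. For $j\ge1$ and $x$ of level at least $j$ we obtain
\begin{equation}\label{neutral}
\begin{gathered}
Z_j(x)=1+O(\e_j),\qquad\kappa(x)=1+O(\e_j),\\
\sum_{u\in\cC(x)}W(vuw)=(1+O(\e_j))W(v)W(w).
\end{gathered}
\end{equation}

Given $y\in\Omega$, consider the sequences
$\cdots{\star}u_{-1}{\star}u_0{\star}u_1\cdots$ with
$u_i\in\cA^{\ell(y+i)}$, in which the marker $\star$ before $u_0$ has position
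zero. A \emph{cell} $Q$ is a choice of $y$ and of words $u_{-k},\dots,u_{l-1}$,
where $k,l\ge0$. We identify it with the corresponding set of sequences and put
\begin{gather*}
w^-={\star}u_{-k}\cdots{\star}u_{-1},\qquad
w^+={\star}u_0\cdots{\star}u_{l-1}{\star},\\
\rho^\pm(Q)=\rho(w^\pm),\qquad W(Q)=W(w^-w^+).
\end{gather*}
The words of a cell need \emph{not} be code words. An extension of $Q$ to
further slots is \emph{admissible} if each added word belongs to the code of
its slot.

\begin{lemma}\label{cells}
Each cell $Q$ carries a measure $\mu_Q$ such that:
\begin{itemize}
\item[(i)] $\mu_Q$ is the sum of $\mu_{Q'}$ over the admissible extensions $Q'$
of $Q$ by one slot on a given side;
\item[(ii)] $|\mu_Q|\asymp W(Q)$, and $|\mu_Q|=(1+O(\e_j))W(Q)$ if both slots
adjacent to $Q$ have level at least $j\ge1$.
\end{itemize}
For $k=l=0$ we get probability measures $\mu_y$. The shift $\sigma_\star$ to
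the next marker maps $\mu_y$ to $\mu_{y+1}$.
\end{lemma}

\begin{proof}
Let $Z^j(Q)$ be the sum of $W(Q')$ over the admissible extensions which stop
just before the nearest slot of level at least $j$ on each side. Passing from
$j$ to $j+1$ adds on each side either nothing, or one slot of level $j$
together with a block as in the definition of $Z_j$. By \eqref{neutral},
$Z^{j+1}(Q)=(1+O(\e_j))Z^j(Q)$ for $j\ge1$, and $Z^1(Q)\asymp W(Q)$. Define
$|\mu_Q|=\lim_jZ^j(Q)$. These masses satisfy (ii) and the additivity in (i), so
they define measures. For the empty cell, $Z^j(Q)$ is one of the numbers
$Z_j(x)$ and tends to 1. The masses do not depend on which marker is the
origin, which gives the last claim.
\end{proof}

Put $\mu=\int\mu_y\,dy$. Let $\hat\mu$ be the $\sigma$-invariant probability
measure proportional to $\int\sum_{i=0}^{\ell(y)}\sigma^i_*\mu_y\,dy$. Let $m$
be the normalized image of $\hat\mu\times dt$, restricted to
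$0\le t<\tau(\om)$, under $(\om,t)\mapsto\varphi_t\iota z(\om)$. It is
$\varphi$-invariant.

\begin{proposition}\label{measure}
The measure $m$ is ergodic, satisfies \eqref{frostman} and has dimension 2.
\end{proposition}

\begin{proof}
By Lemma~\ref{cells}(ii), $\mu_y$ is equivalent to the product of its marginals
on the past and on the future. The forward and backward
$\sigma_\star$-averages of a continuous function agree almost everywhere, and
they depend only on the future and only on the past, respectively. They are
therefore $\mu_y$-almost everywhere constant, for almost all $y$. The constant
is invariant under $y\mapsto y+1$, which is ergodic. So $\mu$, $\hat\mu$ and
$m$ are ergodic.

Let $w$ be a word of large length $t$, and let $[w]$ be its cylinder. We claim
that
\begin{equation}\label{cylinder}
\hat\mu[w]\le CW(w)\Psi(t).
\end{equation}
Lemma~\ref{cells}(ii), with (C2) for the incomplete slots at the ends of $w$,
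gives $\mu_y(\sigma^{-i}[w])\le CW(w)$. This mass is zero unless the markers in
$w$ are placed as $(y,i)$ prescribes. Let $c_1>0$ be small.

If $w$ has at least $c_1t$ markers, then $i$ is determined by $y$. By (S2), $y$
is determined modulo $N_j$ for some $j$ with $2^j\asymp t$. Since
$1/N_j\le\Psi(2^j)\le C\Psi(t)$, the claim follows. If $w$ has fewer markers,
(S1) shows that one of the slots $0,\dots,t$ has length at least $t/2$. Such
$y$ form a set of measure at most $Ct2^{-c\sqrt t}$. Since
$\int\ell(y)^2dy<\infty$ and $\Psi(t)\ge ct^{-C}$, the Cauchy--Schwarz
inequality gives the claim again.

The preimage under $z$ of a ball of radius $r$ lies in a shifted cylinder $[w]$
with $W(w)\asymp r$ and $|w|\asymp\log(1/r)$. So \eqref{cylinder} gives
$z_*\hat\mu(B(\cdot,r))\le Cr\psi(r)$. The map
$(z,t)\mapsto\varphi_t\iota(z)$ is a local diffeomorphism and $\tau$ is
bounded. Hence \eqref{frostman} holds, and $\dimH m\ge2$.

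For almost every $y$ and all large $k$, the slots $-k,\dots,k$ have levels at
most $2\log_2k$. So for $\mu$-almost every $\om$, the shortest cell containing
$\om$ with $\rho^\pm\le r$ has $\rho^\pm\ge r^{1+o(1)}$. The points of $\Omega$
with the same classes in its slots have measure at least $r^{o(1)}$. Thus
$z_*\mu(B(z(\om),Cr))\ge r^{1+o(1)}$. So $z_*\mu$ is carried by a set of
dimension at most 1, and $\dimH m\le2$.
\end{proof}

By \cite{LL} we also have $\dimH\Pi_*m=2$. It remains to prove
Theorem~\ref{main}(a).

\section{Overlaps in one range of scales}\label{overlap}

Fix a $C^{1+\alpha}$ function $\pi:[0,1]^2\to\R$ and write
$\nu_Q=(\pi\circ z)_*\mu_Q$. For a finite measure $\nu$ on $\R$ and an integer
$d$ put
\begin{gather*}
\Phi(t)=1-e^{-t},\qquad\nu^{(d)}(x)=2^d\nu([x,x+2^{-d})),\\
J_d(\nu)=\int\Phi(\nu^{(d)}(x))\,dx.
\end{gather*}
The difference $|\nu|-J_d(\nu)$ measures the overlap of $\nu$ at scale
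$2^{-d}$. We use the following properties.
\begin{itemize}
\item[(J1)] $J_d$ is increasing, subadditive and 1-Lipschitz in total
variation, and $J_d(\nu)\le|\nu|$.
\item[(J2)] $J_{d+1}(\nu)\le J_d(\nu)$, and $\int\Phi(f)\,dx\le J_d(f\,dx)$.
\item[(J3)] Moving all mass by at most $\e2^{-d}$ changes $\nu^{(d)}$ in
$L^1$, and hence $J_d(\nu)$, by at most $2\e|\nu|$.
\item[(J4)] $\la^{-2}(\la|\nu|-J_d(\la\nu))$ is nonincreasing in $\la>0$.
\end{itemize}
Here (J2) is Jensen's inequality, and (J4) holds because $(t-\Phi(t))/t^2$ is
decreasing.

Let $n$ be a large integer and define $j$ by $2^j\le\sqrt n<2^{j+1}$. Slots of
level at least $j$ are called \emph{high}. We write $\delta_n$ for any quantity
of the form $\exp(-c\log^2n)$. For large $n$ it absorbs $\e_j$, $e^{-P\ell_j}$
and $2^{-\sqrt n}$, even after multiplication by a fixed power of $n$.

Fix a large constant $\Lambda$, depending only on $\psi$. An
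\emph{$(s,n)$-frame} consists of an integer $T\le n^\Lambda$, a finite set
$\cQ$ of cells and weights $h_Q\in(0,1]$, none of them random, such that
\[
2^{-s}<\rho^\pm(Q)\le2^{T-s-5n}\quad\text{for all }Q\in\cQ,
\]
and such that the $T$ slots on each side of these cells belong to at most
$n^\Lambda$ classes, all of level at most $n$. For a frame we put
\[
\nu=\sum_{Q\in\cQ}h_Q\nu_Q,\qquad M=\sum_{Q\in\cQ}h_QW(Q).
\]

Extend $Q\in\cQ$ admissibly on the left until $\rho^-\le2^{-s}$, and on the
right until $\rho^+\le2^{-s}$. We call the two slots at which this happens the
\emph{crossing slots}. Continue on the right until the next free slot has level
exactly $j$. The cells $\bar Q$ obtained are the \emph{parents}, and
$\mu_Q=\sum\mu_{\bar Q}$. A \emph{child} $R$ of $\bar Q$ is obtained by filling
that next slot with an \emph{arbitrary} word over $\cA$. If the slot has length
$\ell$, we put $p_R=e^{-P\ell}$. Parents and children inherit the weight of
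$Q$. We have
\begin{equation}\label{children}
\sum_{R\text{ child of }\bar Q}p_R|\mu_R|=(1+O(\e_j))|\mu_{\bar Q}|.
\end{equation}
To see this, extend the children up to the nearest high slots, apply
Lemma~\ref{cells}(ii), and compare \eqref{W1} with \eqref{neutral}.

The next lemma says that we may treat the children as if each were kept
independently, with probability $p_R$. It is the only place where we use the
randomness of the codes beyond Lemma~\ref{codes}.

\begin{lemma}\label{decouple}
Let $n$ be large and let an $(s,n)$-frame be given. Apart from an event of
probability at most $\exp(-n^3)$, we have on $\cG$, for all $0\le\la\le1$,
\begin{equation}\label{layer}
J_{s+n}(\la\nu)\le\int\Phi\Bigl(\sum_Rp_R\,
\Phi\bigl(\la h_R\nu_R^{(s+n)}\bigr)\Bigr)dx+\delta_nM.
\end{equation}
The sum is over all children, and $\delta_n$ does not depend on the frame.
\end{lemma}

\begin{proof}
By \eqref{children} both sides are $CM$-Lipschitz in $\la$. So it suffices to
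treat each $\la$ in a grid of mesh $\e_j$, with failure probability at most
$\exp(-n^4)$. Condition on the variables $U$ of levels below $j$. We may assume
that (C1) holds at these levels. This fixes their codes and gives
$Z_j=1+O(\e_j)$.

\emph{A finite model.} The \emph{window} of $Q$ consists of the slots on each
side which precede the last high slot among the $T$ neighbouring ones. A
\emph{leaf} $E$ is an extension of $Q$ to the window, with arbitrary words in
the high slots and code words in the others. Then $\rho^\pm(E)\le2^{-s-4n}$.
Choose a point $x_E\in\pi z(E)$. The stopping rule above assigns to each leaf a
potential child $R\supset E$, whether or not its high slots contain code words.

Let $\zeta=(\zeta_{\gamma,u})$ be a vector of zeros and ones, indexed by the
high classes $\gamma$ in the windows and the words $u$ of the corresponding
length. Each high slot of a leaf selects one coordinate of $\zeta$. Let
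$\zeta_R$ be the coordinate selected by the last slot of $R$. For $E\subset R$,
let $\chi_E$ be the product of the coordinates selected by the other high slots
of the window. Put
\begin{gather*}
H_R=\la h_R\sum_{E\subset R}W(E)\chi_E\,\delta_{x_E}^{(s+n)},\\
F(\zeta)=\int\Phi\Bigl(\sum_R\zeta_RH_R\Bigr)dx
-\int\Phi\Bigl(\sum_Rp_R\Phi(H_R)\Bigr)dx,
\end{gather*}
where $\delta_{x_E}$ is the unit mass at $x_E$. Let $\zeta^*$ be the indicator
of the codes. By Lemma~\ref{cells}(ii), \eqref{children} and (J3), it suffices
to show that $F(\zeta^*)\le\delta_nM$.

\emph{A Lipschitz estimate.} Call $\zeta$ \emph{regular} if, for each class
$\gamma$,
\begin{equation}\label{regular}
\sum_u\zeta_{\gamma,u}W(vuw)\le(1+C\e_j)W(v)W(w)\quad\text{for all }v,w.
\end{equation}
By \eqref{W1}, the constant coefficients $e^{-P\ell}$ also satisfy
\eqref{regular}. Suppose that the words in each high slot are given
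coefficients satisfying \eqref{regular}, possibly different ones in different
slots. Cutting the window at the high slots and using $T\e_j\le1$, we see that
the total $W$-weight of the leaves of $Q$ is at most $CW(Q)$. If one or two
high slots are instead filled with a prescribed word $u$, the bound becomes
$CW(Q)W(u)$ or $CW(Q)W(u)^2$, respectively.

Now change the factors of $\chi_E$ and $\zeta_R$ one slot at a time. In the
second integral of $F$, also sum over the at most $T$ positions of the last
slot of $R$. Since $\Phi$ is 1-Lipschitz, we get for regular $\zeta,\zeta'$
\begin{equation}\label{lipschitz}
|F(\zeta)-F(\zeta')|\le CT^2M\sum_{\gamma,u}W(u)
|\zeta_{\gamma,u}-\zeta'_{\gamma,u}|.
\end{equation}

From now on $\zeta$ is the indicator of the sets $\cC_1(x)$. Its coordinates
are independent, and $\E\zeta_R=p_R$. On $\cG$ both $\zeta$ and $\zeta^*$ are
regular. Since $\cC_1(x)$ and $\cC(x)$ are nested, (C1), \eqref{neutral} and
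\eqref{lipschitz} give $|F(\zeta^*)-F(\zeta)|\le\delta_nM$ on $\cG$.

By Lemma~\ref{codes}, $\zeta$ is irregular with probability at most
$\exp(-1/\e_j)$. A window has at most $CTn^2$ letters, so all integrals in this
proof are bounded by $M\exp(n^{\Lambda+3})$. Irregular outcomes therefore
contribute at most $\delta_nM$ to any of the expectations below.

\emph{The mean.} Let $H_R^0\le H_R$ be obtained from $H_R$ by setting the
coordinate $\zeta_R$ equal to zero. The sum $\sum_R\zeta_R\int(H_R-H_R^0)$
comes from leaves which have the same word in two high slots. For regular
$\zeta$ it is at most $CT^2M\theta^{\ell_j}$, by \eqref{W3}.

Fix $x\in\R$, and let $\zeta'_R$ be new independent variables, one for each
$R$, with the same laws as the $\zeta_R$. We claim that
\begin{equation}\label{harris}
\E\exp\Bigl(-\sum_R\zeta_RH_R^0\Bigr)\ge
\E\exp\Bigl(-\sum_R\zeta'_RH_R^0\Bigr).
\end{equation}
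Replace $\zeta_R$ by $\zeta_R'$ in one term at a time. Given all other
variables, $H_R^0$ is constant. Both $\exp(-\zeta_RH_R^0)$ and the product of
the remaining factors are decreasing functions of the single variable
$\zeta_R$, so they are positively correlated. Hence each replacement can only
decrease the expectation, and \eqref{harris} follows.

With $p=e^{-P\ell_j}\ge p_R$, the right side of \eqref{harris} equals
\[
\E\prod_R\bigl(1-p_R\Phi(H_R^0)\bigr)\ge
\E\exp\Bigl(-(1+2p)\sum_Rp_R\Phi(H_R)\Bigr).
\]
For regular $\zeta$ we have $p\sum_Rp_R\int H_R\le CpTM$. Subtracting from 1
and integrating in $x$, we conclude that $\E F(\zeta)\le\delta_nM$.

\emph{Concentration.} Extend $F$ from the regular vectors to a function $F^*$
on all vectors which still satisfies \eqref{lipschitz}. Then
$\E F^*(\zeta)\le\delta_nM$ as well. By \eqref{W3}, the squares of the
Lipschitz coefficients in \eqref{lipschitz} have sum at most
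$Cn^{5\Lambda}M^2\theta^{\ell_j}$. McDiarmid's inequality \cite{Mc} shows that
$F^*(\zeta)$ exceeds its mean by $\e_jM$ with probability at most
\[
\exp(-cn^{-5\Lambda}\e_j^2\theta^{-\ell_j})\le\exp(-n^4).
\]
On $\cG$ we have $F^*(\zeta)=F(\zeta)$, and the lemma follows.
\end{proof}

We call $Q$ an \emph{$(s,n)$-cell} if $s\ge n^2$, if
$2^{-s-n^{3/4}}\le\rho^\pm(Q)\le2^{-s}$, and if the $3n$ slots on each side of
$Q$ have level at most $n^{1/4}$. Such slots have length $O(\sqrt n)$. Let
$\mathrm H(n,V)$ be the statement that
\[
J_{s+n}(\la\nu_Q)\le\la(1-V\la)|\mu_Q|
\]
for all $s$, all $(s,n)$-cells $Q$ and all $0\le\la\le n^{-2}$.

In a frame with $s\ge n^2$, call a parent $\bar Q$ of $Q$ \emph{good} if all
slots outside $Q$ within distance $4n$ of the ends of $\bar Q$ have level at
most $n^{1/4}$. The children of a good parent are $(s,n)$-cells. Indeed, by
(S1), the crossing slots and the at most $2^{j+1}$ slots added after them have
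total length $O(\sqrt n)$.

\begin{lemma}\label{step}
Assume $\mathrm H(n,V)$, and assume \eqref{layer} for an $(s,n)$-frame with
$s\ge n^2$. Let $h>0$ and $\la\in[0,1]$ be such that $\beta:=Vh\la\le1$ and
$\la h_Q\le n^{-2}$ for all $Q\in\cQ$. Let $M'$ be the sum of
$h_{\bar Q}|\mu_{\bar Q}|$ over the parents which are not good or have weight
less than $h$. Then, with $d=s-\lceil\sqrt n\,\rceil$,
\[
J_{s+n}(\la\nu)\le J_d(\la(1-\beta)\nu)+\la\beta M'+\delta_nM.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the measure with density
$\sum_Rp_R\Phi(\la h_R\nu_R^{(s+n)})$. By (J2), the integral in \eqref{layer}
is at most $J_d(\eta)$. The part $\eta_{\bar Q}$ coming from the children of
$\bar Q$ has mass $\sum_Rp_RJ_{s+n}(\la h_R\nu_R)$. By \eqref{children} this is
at most $(1+O(\e_j))\la h_{\bar Q}|\mu_{\bar Q}|$. If $\bar Q$ is good and has
weight at least $h$, then $\mathrm H(n,V)$ improves this bound by the factor
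$1-\beta$.

The measures $\eta_{\bar Q}$ and $\nu_{\bar Q}$ are supported in a common
interval of length $C2^{-s}$. Replace each $\eta_{\bar Q}$ by the multiple of
$\nu_{\bar Q}$ with the same mass. By (J3) this changes $J_d(\eta)$ by at most
$C2^{-\sqrt n}M$. Now apply (J1).
\end{proof}

\section{Singularity of the projection}\label{singular}

We keep $\pi$ fixed. Our first aim is to prove $\mathrm H(n,V)$ with $V$
proportional to $n$. We start with a constant $V$.

\begin{lemma}\label{base}
There is $c_0>0$ such that, on $\cG$, $\mathrm H(n,c_0)$ holds for all large
$n$.
\end{lemma}

\begin{proof}
Let $Q$ be an $(s,n)$-cell. For $\om\in Q$ and an integer
$d\in(s+n^{3/4},s+n]$, consider the two slots at which $\rho^-$ and $\rho^+$
first drop to $2^{-d}$ or below. They lie among the $n$ slots on each side of
$Q$. For given $\om$, a slot of length $\ell$ serves at most $C\ell$ values of
$d$. By (S1), those of these slots which have level greater than $j_1$ have
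total length at most
\[
4n\sum_{i>j_1}\ell_{i+1}2^{-i}+C\sqrt n.
\]
Fix $j_1$ so large that, for large $n$, they serve at most a half of the values
of $d$.

By averaging, for some $d$ at least half of $\mu_Q$ is carried by disjoint
admissible extensions $Q'$ with $\rho^\pm(Q')\asymp2^{-d}$. For these,
$|\mu_{Q'}|\asymp2^{-d}$ and $\nu_{Q'}^{(s+n)}$ is supported in an interval of
length $C2^{-d}$. Jensen's inequality gives
$J_{s+n}(\la\nu_{Q'})\le\la(1-c\la)|\mu_{Q'}|$ for $\la\le1$. Apply (J1).
\end{proof}

There are infinitely many $(s,n)$-cells, but few different shapes.

\begin{lemma}\label{types}
For large $n$, the pairs $(s,Q)$ with $Q$ an $(s,n)$-cell can be divided into
at most $\exp(Cn^{3/2})$ nonrandom types with the following property. On $\cG$,
for each $\la\in[0,1]$, the ratio $J_{s+n}(\la\nu_Q)/|\mu_Q|$ varies by at most
$\delta_n$ within a type.
\end{lemma}

\begin{proof}
Put $l=\lceil n^{3/2}\rceil$. Since $s\ge n^2$, both words $w^\pm$ of $Q$ have
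more than $l$ letters. Let $\hat f$ be the map $f_v$, where $v$ consists of the
last $l$ letters of $w^+$, rescaled affinely so that its image is $[0,1]$.
Define $\hat g$ likewise from the first $l$ letters of $w^-$. Bounded
distortion and Taylor's formula give, for $X,Y\in[0,1]$,
\[
\pi(f_{w^+}X,g_{w^-}Y)=\text{const}+2^{-s}\bigl(A^+\hat f(X)+A^-\hat g(Y)
+O(2^{-\alpha l}+2^{-\alpha s})\bigr),
\]
where $|A^\pm|\le C$. Also $c2^{-n^{3/4}}\le2^sW(Q)\le C$. The type records
these $2l$ letters, the classes of the $3n$ slots on each side, and the numbers
$A^+$, $A^-$ and $2^sW(Q)$ to within $2^{-2n}$. The bound on the number of
types follows.

Take two cells of the same type. On each side, extend them admissibly until
just before the last high slot among the $3n$ neighbouring ones. The extensions
of the two cells are indexed by the same added words. Multiply lengths and
masses by the respective factors $2^s$, and translate. By
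Lemma~\ref{cells}(ii) and \eqref{W2}, corresponding extensions then have the
same mass up to a factor $1+O(\delta_n)$. Their images lie within distance
$C2^{-2n}$ of each other. The rescaling turns $J_{s+n}$ into $J_n$, so the
claim follows from (J1) and (J3).
\end{proof}

Put $n_0=2$ and $n_{k+1}=\lceil n_k^{11/10}\rceil$.

\begin{proposition}\label{linear}
Almost surely on $\cG$, there is $c_*>0$ such that $\mathrm H(n_k,c_*n_k)$
holds for all large $k$.
\end{proposition}

\begin{proof}
Write $n=n_k$ and $n'=n_{k+1}$. Choose one $(s',n')$-cell $Q$ of each type. For
such a cell define
\[
d_0=s'+\lceil(n')^{3/4}\rceil,\qquad s_i=d_i+\lceil\sqrt n\,\rceil,\qquad
d_{i+1}=s_i+n.
\]
Let $I$ be the largest index with $d_I\le s'+n'$. Then
\[
(1-Cn^{-1/10})\,n'/n\le I\le n'/n.
\]
For $0\le i<I$, the single cell $Q$, with weight 1 and $T=3n'$, is an
$(s_i,n)$-frame. There are at most $\exp(n^2)$ such frames in all. By
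Lemma~\ref{decouple} and the Borel--Cantelli lemma, almost surely on $\cG$ they
all satisfy \eqref{layer} once $k$ is large.

Let $M'_i$ be the mass of the parents in the $i$-th frame which are not good.
We claim that
\begin{equation}\label{bad}
\sum_{i<I}M'_i\le C|\mu_Q|.
\end{equation}
Since $2^{n^{1/4}}>3n'$, at most one of the $3n'$ slots on each side of $Q$ has
level greater than $n^{1/4}$. Its length is $O(\sqrt{n'})$. If a parent is not
good, one of its crossing slots is within distance $5n$ of such a slot. By
(S1), the slots within that distance have total length $O(n)$. As
$s_{i+1}-s_i\ge n$, a given sequence $\om$ can have a crossing slot there for
only boundedly many $i$. This proves \eqref{bad}.

Assume $\mathrm H(n,V)$ with $c_0\le V\le n$. Put $\la=\la_I=(n')^{-2}$ and
$\la_i=\la_{i+1}(1-V\la_{i+1})$. Lemma~\ref{step} with $h=1$ gives
\[
J_{d_{i+1}}(\la_{i+1}\nu_Q)\le J_{d_i}(\la_i\nu_Q)+V\la^2M'_i
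+\delta_n|\mu_Q|.
\]
Since $1/\la_i\ge1/\la_{i+1}+V$, we have
\[
\la_0\le\frac{\la}{1+IV\la}\le\la-IV\la^2(1-1/n').
\]
Summing over $i$ and using (J1), (J2) and \eqref{bad}, we get
\[
\frac{J_{s'+n'}(\la\nu_Q)}{|\mu_Q|}\le\la-V\la^2\bigl(I(1-1/n')-C\bigr)
+\delta_n.
\]
By Lemma~\ref{types}, the same holds for all $(s',n')$-cells. The error
$\delta_n$ is less than $V\la^2$ for large $n$. Using (J4) to pass to smaller
$\la$, we obtain $\mathrm H(n',V')$ with
\[
\frac{V'}{n'}=\frac Vn\,(1-Cn^{-1/10}).
\]
For large $n$ we again have $c_0\le V'\le n'$. Start the induction from
Lemma~\ref{base} at a sufficiently large $k$. The proposition follows because
$\sum_kn_k^{-1/10}<\infty$.
\end{proof}

We now apply the same step to the mixture $\mu=\int\mu_y\,dy$.

\begin{proposition}\label{sing}
If $\sum_j2^j/N_j=\infty$, then $\nu_\pi=(\pi\circ z)_*\mu$ is singular almost
surely on $\cG$.
\end{proposition}

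\begin{proof}
Start with a large integer $d_0$. Given $d_i$, let $n=n(i)$ be the largest
$n_k$ not exceeding $d_i^{1/3}$, so that $n\ge d_i^{1/4}$. Put
\[
s=d_i+\lceil\sqrt n\,\rceil,\qquad d_{i+1}=s+n,\qquad T=2s.
\]
Partition $\Omega$ according to the classes of the slots $-T,\dots,T-1$.
Discard the atoms in which one of these slots has level above $6\log_2T$. They
have total measure $O(T^{-5})$. Choose a point $y$ in each remaining atom, and
give its empty cell the measure of the atom as weight. These cells form an
$(s,n)$-frame, since the number of classes involved is at most a fixed power
of $T$.

All weights are at most $1/T\le n^{-2}$, because one of the slots has level
greater than $\log_2T$. An atom in which all levels are at most $k$ has weight
at least $1/N_k$. Let $\nu$ be the measure of this frame. Points $y$ in one
atom have the same leaves, so Lemma~\ref{cells}(ii), (J1) and (J3) give
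\[
|J_d(\la\nu_\pi)-J_d(\la\nu)|\le CT^{-5}+\delta_n
\quad\text{for }d\le d_{i+1},\ 0\le\la\le1.
\]
Almost surely on $\cG$, \eqref{layer} holds for these frames for all large
$i$, and so does $\mathrm H(n,c_*n)$.

Fix $\e>0$, and let $k=k(i)$ be the least integer with $2^k\ge T/\e$. The atoms
in which some level exceeds $k$ have total measure at most $\e$. For large $i$,
all parents coming from the other atoms are good and have weight at least
$h=1/N_k$. Put $b_i=c_*n(i)/N_{k(i)}$, which tends to zero. For large $i$ and
all $\la\in[0,1]$, Lemma~\ref{step} yields
\begin{equation}\label{final}
J_{d_{i+1}}(\la\nu_\pi)\le J_{d_i}(\la(1-b_i\la)\nu_\pi)+\e b_i\la^2+d_i^{-2}.
\end{equation}
If $2^l\le d_i<2^{l+1}$, then $N_{k(i)}\le C_\e N_l$. The numbers $n(i)$ for
these $i$ have sum at least $c2^l$, for large $l$. Hence $\sum_ib_i=\infty$.

Take $I>i_0$ with $i_0$ large. Put $\la_I=1$ and
$\la_i=\la_{i+1}(1-b_i\la_{i+1})$ for $i_0\le i<I$. Then
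\[
\sum_{i=i_0}^{I-1}b_i\la_{i+1}^2\le1,\qquad
\frac1{\la_{i_0}}\ge\sum_{i=i_0}^{I-1}b_i.
\]
Let $f$ be the density of the absolutely continuous part of $\nu_\pi$. By (J1),
(J2) and iteration of \eqref{final},
\[
\int\Phi(f)\,dx\le J_{d_I}(\nu_\pi)\le\la_{i_0}+\e+\sum_{i\ge i_0}d_i^{-2}.
\]
Let $I\to\infty$, then $i_0\to\infty$, and then $\e\to0$. We get $f=0$ almost
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By \eqref{diverge}, Proposition~\ref{sing} applies. By construction, $m$ is
absolutely continuous with respect to
$\int_0^\infty(\varphi_t\circ\iota\circ z)_*\mu\,dt$. Cover
$[0,1]^2\times[0,\infty)$ by countably many neighbourhoods as in
Section~\ref{easy}, so small that each $\pi_\xi$ extends to a $C^{1+\alpha}$
function on the whole square. Proposition~\ref{sing} and Fubini's theorem show
that, for almost every outcome in $\cG$ and for each of these neighbourhoods,
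$(\pi_\xi\circ z)_*\mu$ is singular for almost all $\xi$.

Fix such an outcome, which exists because $\cG$ has positive probability. Each
of the measures \eqref{slices}, formed with $z_*\mu$, has singular slices and
is therefore singular. Hence $\Pi_*m$ is singular. The other properties of $m$
were proved in Section~\ref{construction}.
\end{proof}

\medskip

\noindent\textbf{Acknowledgement.} The statement of Theorem~\ref{main} is
modelled on \cite{PS}. The recursion for $1/\la_i$ is the usual one for
critical branching processes, and related recursions are used for Favard length
in \cite{CSS,CDD}. Inequality \eqref{harris} is a Harris type correlation
inequality, and Lemma~\ref{types} uses the idea of limit geometries as in
\cite{MY}. The proof of Theorem~\ref{gibbs} follows the strategy of
\cite{HJJL1}, with a time change in place of the vector valued invariance
principle; see \cite{LS} for a related limit theorem for measures of balls.

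\end{document}
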